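\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textit{Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{On the degree of the L\"uroth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with no machine computation, of Morley's theorem that
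L\"uroth quartics form a hypersurface of degree 54. A classical count gives the
degree as $54/\delta$, where $\delta$ is the number of symmetric determinantal
representations of a general L\"uroth quartic on which the Toeplitz invariant
vanishes. We observe that this invariant remains irreducible on matrices with
zero diagonal. This forces $\delta$ to be 1 or 36, and 36 does not divide 54.
\end{abstract}

\section*{Introduction}

A nonsingular plane quartic is called a \emph{L\"uroth quartic} if it passes
through the ten points where five lines, no three concurrent, meet in pairs.
Counting constants suggests that the general quartic is of this kind, but
L\"uroth \cite{Lu} discovered that the closure of the set of such curves is only
a hypersurface $\LL\subset\PP^{14}$. Its degree was found by Morley \cite{Mo} in
1919. The purpose of this note is to give a short proof of his result:

\begin{theorem}\label{T:main0}
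Over any algebraically closed field of characteristic zero, $\deg(\LL)=54$.
\end{theorem}

Every nonsingular quartic is the determinant of a symmetric $4\times4$ matrix of
linear forms, or \emph{net of quadrics}, in 36 inequivalent ways. Nets have an
invariant $\Lambda$ of degree 6, due to Toeplitz, and the determinant takes the
hypersurface $\Lambda=0$ to $\LL$. Suppose that $\Lambda$ vanishes on $\delta$
of the 36 nets of a general L\"uroth quartic. Taking the norm of $\Lambda$ one
finds
\begin{equation}\label{E:count}
\delta\cdot\deg(\LL)=\frac{36\cdot 6}{4}=54 .
\end{equation}
This relation is classical, and the difficulty of the theorem lies in proving
that $\delta=1$.

We prove instead that \emph{$\delta$ is either $1$ or $36$}, which is enough by
(\ref{E:count}). By a construction of Hesse, any two of the 36 nets can be
written as $B$ and $B^*$, where $B$ has zero diagonal and $B^*$ is obtained from
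$B$ by one fixed permutation of the entries. A symmetry argument of a few lines
shows that $\Lambda$ is irreducible on the space of nets with zero diagonal. If
$\delta\ge2$, a dimension count then shows that $\Lambda(B)=0$ implies
$\Lambda(B^*)=0$, so $\Lambda$ vanishes on all 36 nets.

We know of three earlier proofs. Morley's was reconstructed and completed by
Ottaviani and Sernesi \cite{OS}. It goes through an invariant of seven points in
the plane, the hexahedral equations of cubic surfaces and Bateman's
configurations. Le Potier and Tikhomirov \cite{PT} consider the map of Barth
\cite{Ba} which sends a stable rank two bundle on $\PP^2$ with $(c_1,c_2)=(0,4)$
to its quartic of jumping lines. They prove by degeneration that it is
generically injective, so that $\deg(\LL)$ equals a known Donaldson invariant.
The closest to ours is the proof of Ottaviani \cite[Theorem 5.1]{O2}. It starts
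from (\ref{E:count}) and obtains $\delta=1$ by finding with a computer, in one
example, the singular points of the White--Miller quartic fourfold. The equation
of $\LL$ has since been calculated by machine in \cite{BLRS}.

What we believe to be new is the alternative $\delta\in\{1,36\}$ and its proof
(Propositions \ref{P:irred} and \ref{P:alt}). The other ingredients are known.
The link between nets and L\"uroth quartics is due to Frahm \cite{Fr} and
Toeplitz \cite{To}; modern accounts are \cite{Gi} and \cite{O1}, and Theorem 8.8
of the latter is a version of (\ref{E:count}). The finiteness statement of
\S\ref{S:nets} is due to Wall \cite{Wa}, and the construction of \S\ref{S:bifid}
to Hesse \cite{He}. We prove all that we need of these, including
(\ref{E:count}) and L\"uroth's theorem. Apart from general facts of algebraic
geometry, the only result quoted is Theorem \ref{T:hesse}, on the 36
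determinantal representations of a nonsingular quartic.

\section{Nets of quadrics}\label{S:nets}

The ground field $\kk$ is algebraically closed of characteristic zero. Let
$V=\kk^3$, with coordinates $X_0,X_1,X_2$, and let $Q=S^4V^\vee$ be the
15-dimensional space of quartic forms. A \emph{net} is a symmetric $4\times4$
matrix of linear forms
\[
A=(a_{ij})=X_0A_0+X_1A_1+X_2A_2 .
\]
Nets form a vector space $N$, on which $\GL(4)$ acts by $A\mapsto gAg^T$. Two
nets in the same orbit are \emph{equivalent}. A net \emph{over} $F\in Q$ is one
with $\det A=F$, and a \emph{class} over $F$ is an equivalence class of such
nets.

\begin{theorem}[Hesse \cite{He}, Dixon \cite{Di}]\label{T:hesse}
Let $F\in Q$ define a nonsingular curve $C$. For every net $A$ over $F$, the
cokernel $\theta_A$ of $A:\OO_{\PP^2}(-2)^4\to\OO_{\PP^2}(-1)^4$ is a line
bundle on $C$ with $\theta_A^{\otimes2}\cong K_C$ and $h^0(\theta_A)=0$. There
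are exactly $36$ such line bundles, and $A\mapsto\theta_A$ puts them in
bijection with the classes over $F$.
\end{theorem}

Modern references are \cite[\S4]{Be} and \cite[Theorem 3.1]{PSV}. Since
$\theta_A$ is a line bundle, $A$ has rank exactly 3 at each point of $C$.

\begin{lemma}\label{L:stab}
If $\det A$ is irreducible and $gAg^T=A$, then $g=\pm I$.
\end{lemma}

\begin{proof}
Choose coordinates so that $A_0$ is invertible. Then $g$ commutes with
$AA_0^{-1}$. A proper eigenspace of $g$ would put $AA_0^{-1}$ in block
triangular form, and $\det A$ would factor. So $g$ is a scalar, of square 1.
\end{proof}

\begin{lemma}[Wall]\label{L:null}
If $\det A$ is identically zero, then $0$ is in the closure of the
$\SL(4)$-orbit of $A$.
\end{lemma}

\begin{proof}
It suffices to find a basis of $\kk^4$ in which either the first row of $A$ or
its upper left $2\times3$ block is zero. For then $\diag(t^{-3},t,t,t)$,
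respectively $\diag(t^{-2},t^{-2},t,t^3)$, takes $A$ to $0$ as $t\to0$.

Let $v,w$ be vectors of polynomials with $Av=Aw=0$. Differentiating $Av=0$ and
multiplying by $w^T$ gives
\begin{equation}\label{E:iso}
w^TA_hv=0,\qquad h=0,1,2 .
\end{equation}
If $A$ has rank at most 2 over $\kk(X_0,X_1,X_2)$, take two independent vectors
of its kernel. By (\ref{E:iso}) their values at a general point span a
2-dimensional subspace of $\kk^4$ which is totally isotropic for every $A_h$.

If $A$ has rank 3, let $v$ span the kernel and have coprime homogeneous entries.
The adjugate of $A$ is symmetric, so $\adj A=c\,vv^T$ for a polynomial $c\neq0$.
Its entries are cubics, hence $\deg v\le1$. If $v$ is constant we take it as
first basis vector and are done. Otherwise $v$ is a linear map $V\to\kk^4$ of
rank at least 2, whose image is totally isotropic for every $A_h$ by
(\ref{E:iso}).

We may therefore assume that
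$A=\left(\begin{smallmatrix}0&M\\M^T&*\end{smallmatrix}\right)$, with $2\times2$
blocks. Then $(\det M)^2=\det A=0$, so $M$ is the product of a column and a row
of polynomials. As $M$ is linear, one of the two is constant. After a change of
basis the first row or the first column of $M$ is zero, as required.
\end{proof}

Let $R=\kk[N]^{\SL(4)}$ and $Y=\operatorname{Spec}R$. Recall that $R$ is a
finitely generated graded domain, that $N\to Y$ is surjective, and that each of
its fibres contains exactly one closed orbit \cite[Ch.~1, \S2]{MFK}. The
determinant induces a morphism
\[
\pi:Y\longrightarrow Q .
\]

\begin{prop}\label{P:finite}
The morphism $\pi$ is finite and surjective, of degree $72$. If $F$ is
nonsingular, then $\pi^{-1}(F)$ consists of two points for each class over $F$.
\end{prop}

\begin{proof}
Let $J\subset R$ be the ideal generated by the 15 coefficients of $\det A$. By
Lemma \ref{L:null} its only zero on $Y$ is the image of $0\in N$. So $R/J$ is
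finite-dimensional. By induction on the degree, homogeneous elements spanning
$R/J$ generate $R$ as a $\kk[Q]$-module. Thus $\pi$ is finite.

A class over a nonsingular $F$ is an orbit of the group $\{g:\det g=\pm1\}$. By
Lemma \ref{L:stab} the stabilizers are $\{\pm I\}\subset\SL(4)$, so the class
splits into two $\SL(4)$-orbits, each of dimension 15. The closed set
$\det^{-1}(F)$ is therefore a union of 72 orbits of the same dimension. These
are all closed, and so give 72 distinct points of $Y$.
\end{proof}

\section{The bifid involution}\label{S:bifid}

Let $N_0\subset N$ be the 18-dimensional space of nets with zero diagonal. For
$B=(b_{ij})\in N_0$ put $p=b_{12}b_{34}$, $q=b_{13}b_{24}$, $r=b_{14}b_{23}$.
Then
\begin{equation}\label{E:det}
\det B=p^2+q^2+r^2-2pq-2pr-2qr=(q-r)^2+p\,(p-2q-2r).
\end{equation}

\begin{definition}
The \emph{bifid involution} $B\mapsto B^*$ of $N_0$ is given by
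$b^*_{ij}=b_{kl}$, where $\{i,j,k,l\}=\{1,2,3,4\}$.
\end{definition}

By (\ref{E:det}) we have $\det B^*=\det B$. Moreover
\begin{equation}\label{E:torus}
(tBt)^*=t^{-1}B^*t^{-1}\qquad\text{for every diagonal }t\in\SL(4).
\end{equation}
In the rest of this section $F$ defines a nonsingular curve $C$. We write
divisor classes on $C$ additively, and $K=\OO_C(1)$ is the canonical class.

\begin{lemma}\label{L:theta}
Let $B\in N_0$ be a net over $F$. Each $b_{ij}$, $i\ne j$, cuts on $C$ twice an
effective divisor $\beta_{ij}$. The divisors $\beta_{12}$ and $\beta_{34}$ are
not linearly equivalent, and
\begin{equation}\label{E:theta}
\theta_B=\beta_{12}+\beta_{13}+\beta_{23}-K,\qquad
\theta_{B^*}=\beta_{14}+\beta_{24}+\beta_{34}-K .
\end{equation}
\end{lemma}

\begin{proof}
If $p$ were a square $\ell^2$, possibly zero, then by (\ref{E:det}) $C$ would be
singular where $\ell=q-r=0$. So $b_{12}$ and $b_{34}$ are linearly independent,
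and likewise for the other two pairs. Since $F$ is a square modulo $b_{ij}$, the
line $b_{ij}=0$ cuts a divisor $2\beta_{ij}$. The divisors $\beta_{12}$ and
$\beta_{34}$ are distinct and of degree 2, hence inequivalent, because $C$ is
not hyperelliptic.

Let $s=(s_1,\dots,s_4)^T$ be the generating sections of $\theta_B(1)$ given by
its presentation. On $C$ we have $Bs=0$ and $B$ has rank 3, so $\adj B$ is
locally a unit times $ss^T$. The last diagonal entry of $\adj B$ is
$2b_{12}b_{13}b_{23}$, whence $\dv(s_4)=\beta_{12}+\beta_{13}+\beta_{23}$. This
is the first formula. The second is the first applied to $B^*$.
\end{proof}

\begin{prop}[Hesse; cf.\ {\cite[Theorem 3.9]{PSV}}]\label{P:bifid}
Given two distinct classes over $F$, there is $B\in N_0$ such that $B$ lies in
the first and $B^*$ in the second.
\end{prop}

\begin{proof}
Let $A$ be in the first class and put $\theta=\theta_A$. The quadrics
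$A_0,A_1,A_2$ of $\PP^3$ meet transversally. Otherwise some common point $O$
would satisfy $A(x)O=0$ for some $x\in C$. Then $\adj A(x)=c\,OO^T$, and all the
derivatives
\[
\partial_hF(x)=\operatorname{tr}(\adj A(x)\cdot A_h)=c\,O^TA_hO
\]
would vanish. So the quadrics meet in eight distinct points, no three of them on
a line. No four are coplanar either: the conics through them would form only a
pencil, so some $A(x)$, $x\neq0$, would contain their plane and have rank at
most 2.

Choose seven of these points, $O_1,\dots,O_7$. For a 4-tuple $I=(i,j,k,l)$ of
distinct indices let $g$ have rows $O_i^T,O_j^T,O_k^T,O_l^T$, scaled so that
$\det g=1$. Then $B_I=gAg^T$ belongs to $N_0$ and to the class of $A$. We apply
Lemma \ref{L:theta} to these nets, now writing $2\beta_{ij}$ for the divisor of
$O_i^TAO_j$.

Define classes of order at most two by $\epsilon_i=\beta_{i7}-\theta$ for
$i\le6$ and $\epsilon_7=0$, and put $\epsilon_S=\sum_{i\in S}\epsilon_i$. The
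first formula (\ref{E:theta}), for a 4-tuple beginning with $i,j,7$, and then
the second give
\[
\beta_{ij}=\theta+\epsilon_i+\epsilon_j,\qquad
\theta_{B_I^*}=\theta+\epsilon_I .
\]
It follows that, for $S\subset\{1,\dots,7\}$ with 2, 4 or 6 elements,
$\epsilon_S$ has respectively the form
\[
\beta_{ij}-\theta,\qquad \beta_{ij}-\beta_{kl},\qquad
\beta_{ij}-\theta_{B_I^*},
\]
with $i,j,k,l$ distinct. The middle class is nonzero by Lemma \ref{L:theta}. The
other two are nonzero because $\beta_{ij}$ is effective, while $\theta$ and
$\theta_{B_I^*}$ are not. Hence, as $I$ runs over the $\binom74=35$ subsets with
four elements, the $\epsilon_I$ are nonzero and distinct. By Theorem
\ref{T:hesse} the nets $B_I^*$ represent all 35 classes other than that of $A$.
\end{proof}

\section{The Toeplitz invariant}\label{S:toeplitz}

For three linear forms write $|a\,b\,c|$ for the determinant of their
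coefficients. A net $A$ defines a skew-symmetric form on the 12-dimensional
space $(V^\vee)^4$:
\[
\Omega_A(u,w)=\sum_{i,j=1}^4|a_{ij}\,u_i\,w_j|,\qquad\text{with matrix}\quad
\begin{pmatrix}0&A_2&-A_1\\-A_2&0&A_0\\A_1&-A_0&0\end{pmatrix}.
\]

\begin{definition}
The \emph{Toeplitz invariant} $\Lambda(A)$ is the pfaffian of this matrix.
\end{definition}

The polynomial $\Lambda$ is homogeneous of degree 6. The first description of
$\Omega_A$ shows that it is invariant under $\SL(V)$, and the second that
\[
\Lambda(gAg^T)=\det(g)^3\,\Lambda(A).
\]
So $\Lambda\in R$, and its vanishing depends only on the class of $A$.

It is not identically zero. Indeed, when $A_0=I$ the kernel of the matrix above
consists of the vectors $(u,A_1u,A_2u)$ with $(A_1A_2-A_2A_1)u=0$. This kernel
is zero if $A_1=\diag(1,-1,1,-1)$ and $A_2$ is the matrix of the permutation
$(12)(34)$, since these two anticommute.

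\begin{prop}\label{P:irred}
The restriction $\Lambda_0$ of $\Lambda$ to $N_0$ is an irreducible polynomial
of degree $6$. In particular $\Lambda$ is irreducible.
\end{prop}

\begin{proof}
A general net has nonsingular determinant, so by Proposition \ref{P:bifid} it is
equivalent to a net of $N_0$. Hence $\Lambda_0\ne0$.

The group $\SL(V)$, the torus of diagonal matrices in $\GL(4)$ and the group of
permutation matrices all act on $N_0$, and they preserve $\Lambda_0$ up to
scalars. The first two are connected, so they preserve each irreducible factor
of $\Lambda_0$ up to scalars. Since $\SL(V)$ has no nontrivial characters, each
factor is $\SL(V)$-invariant. The action of the centre of $\SL(V)$ then shows
that its degree is a multiple of 3.

So if $\Lambda_0$ is reducible, it is a product $f_1f_2$ of two irreducible
cubics, and
\[
f_1(tBt)=t_1^{w_1}t_2^{w_2}t_3^{w_3}t_4^{w_4}\,f_1(B),\qquad
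t=\diag(t_1,\dots,t_4),
\]
for some integers $w_i$. Taking $t$ scalar gives $w_1+w_2+w_3+w_4=6$. Up to
scalars, a permutation either fixes or exchanges $f_1$ and $f_2$, so the even
permutations fix both. They are transitive on $\{1,2,3,4\}$, hence the $w_i$ are
all equal. But 6 is not a multiple of 4.
\end{proof}

\section{L\"uroth quartics}\label{S:luroth}

Let $\hL\subset Q$ be the closure of the set of equations of L\"uroth quartics,
that is, the cone over $\LL$. Consider the map
\[
e:(V^\vee)^5\to Q,\qquad
e(\ell_0,\dots,\ell_4)=\sum_{k=0}^4\ \prod_{i\ne k}\ell_i .
\]
The next lemma is classical. It serves only to identify $\hL$ with the image of
the hypersurface $\Lambda=0$.

\begin{lemma}\label{L:dim}
The cone $\hL$ is the closure of the image of $e$. Its general member is
nonsingular, and $\dim\hL\ge14$.
\end{lemma}

\begin{proof}
Let any three of $\ell_0,\dots,\ell_4$ be independent, and put
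$P=\ell_0\cdots\ell_4$. The cubic $c_{ij}=P/\ell_i\ell_j$ vanishes at all the
ten vertices except $\ell_i=\ell_j=0$. So the $c_{ij}$ are a basis of the
cubics, and the vertices impose independent conditions on cubics, hence on
quartics. The quartics through the vertices are thus the linear combinations of
the five independent forms $P/\ell_k$. The general one is nonsingular by
Bertini's theorem, since the only base points are the vertices and $P/\ell_i$ is
nonsingular at $\ell_i=\ell_j=0$. A combination with no zero coefficient takes
the form $e(\ell_0,\dots,\ell_4)$ after rescaling the $\ell_k$. This proves the
first two assertions.

The differential of $e$ at $(\ell_0,\dots,\ell_4)$ is
$(m_i)\mapsto\sum_i m_i\sum_{j\ne i}c_{ij}$. We show that it has corank at most
1. Let $\Phi\in Q^\vee$ vanish on its image, and define $z_{ij}=z_{ji}\in V$ by
$m(z_{ij})=\Phi(m\,c_{ij})$ for all $m\in V^\vee$. These vectors determine
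$\Phi$, and
\begin{equation}\label{E:rows}
\sum_{j\ne i}z_{ij}=0\qquad\text{for each }i .
\end{equation}
Applying $\ell_i$ gives $\sum_{j\ne i}\Phi(P/\ell_j)=0$ for each $i$. Hence all
the numbers $\Phi(P/\ell_j)=\ell_i(z_{ij})$ vanish. Identifying $V$ with
$\wedge^2V^\vee$, we can therefore write
$z_{ij}=\gamma_{ij}\,\ell_i\wedge\ell_j$ for a skew-symmetric matrix $\gamma$.

Now (\ref{E:rows}) says that $\sum_j\gamma_{ij}\ell_j=\mu_i\ell_i$ for some
scalars $\mu_i$, and skew-symmetry gives $\sum_i\mu_i\ell_i^2=0$. The $\ell_i^2$
are independent, because five points of the dual plane, no three collinear,
impose independent conditions on conics. So all $\mu_i$ vanish, and the rows of
$\gamma$ lie in the 2-dimensional space $W$ of linear relations among the
$\ell_j$. Thus $\gamma$ lies in $\wedge^2W$, which has dimension 1.
\end{proof}

\begin{prop}\label{P:count}
The variety $\LL$ is an irreducible hypersurface. If $\delta$ is the number of
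classes over a general $F\in\hL$ on which $\Lambda$ vanishes, then
$\delta\cdot\deg(\LL)=54$.
\end{prop}

\begin{proof}
By Proposition \ref{P:irred} the ideal $\Lambda R=R\cap\Lambda\,\kk[N]$ is
prime. So the divisor of $\Lambda$ on $Y$ is a reduced and irreducible
hypersurface $D$. Since $\pi$ is finite and surjective, $\pi(D)$ is a closed
irreducible hypersurface of $Q$.

Let $v_1,\dots,v_4$ be the standard basis of $\kk^4$ and $v_0$ their sum. By the
Cauchy--Binet formula the net
\begin{equation}\label{E:five}
A=\sum_{k=0}^4\ell_k\,v_kv_k^T
\end{equation}
has determinant $e(\ell_0,\dots,\ell_4)$. The form
$\Omega_A(u,w)=\sum_k|\ell_k\ \,v_k^Tu\ \,v_k^Tw|$ is a sum of five forms of
rank at most 2, so $\Lambda(A)=0$. Thus $\pi(D)$ contains the image of $e$, and
Lemma \ref{L:dim} gives $\pi(D)=\hL$. By Proposition \ref{P:finite} the map
$D\to\hL$ has degree $2\delta$.

Let $\nu\in\kk(Q)$ be the norm of $\Lambda\in\kk(Y)$. For a finite surjective
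morphism of varieties, the divisor of the norm of a function is the push-forward
of its divisor \cite[Proposition 1.4]{Fu}. So $\dv(\nu)=\pi_*D=2\delta\,\hL$,
that is,
\begin{equation}\label{E:norm}
\nu=L^{2\delta}
\end{equation}
for a suitable irreducible equation $L$ of $\LL$. On the other hand, for general
$F\in Q$ the value $\nu(F)$ is the product of the values of $\Lambda$ at the 72
points of $\pi^{-1}(F)$. Multiplying a net by a scalar $t$ multiplies its
determinant by $t^4$ and $\Lambda$ by $t^6$. Hence
$\nu(t^4F)=t^{6\cdot72}\nu(F)$, so $\nu$ has degree 108. Comparing degrees in
(\ref{E:norm}) concludes the proof.
\end{proof}

\begin{prop}\label{P:alt}
Either $\delta=1$ or $\delta=36$.
\end{prop}

\begin{proof}
Consider the closed sets
\[
Z=\{B\in N_0:\Lambda(B)=0\},\qquad Z'=\{B\in Z:\Lambda(B^*)=0\}.
\]
By Proposition \ref{P:irred}, $Z$ is irreducible of dimension 17.

Suppose that $\delta\ge2$, and let $F\in\hL$ be general. Applying Proposition
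\ref{P:bifid} to two classes over $F$ on which $\Lambda$ vanishes, we see that
the fibre of $\det:Z'\to\hL$ over $F$ is not empty. By (\ref{E:torus}) this
fibre is stable under the 3-dimensional diagonal torus of $\SL(4)$, which acts
on it with finite stabilizers by Lemma \ref{L:stab}. Therefore
\[
\dim Z'\ge 14+3=17,
\]
and so $Z'=Z$. In other words, $\Lambda(B)=0$ implies $\Lambda(B^*)=0$ for every
$B\in N_0$.

Now apply Proposition \ref{P:bifid} again, to one class over $F$ on which
$\Lambda$ vanishes and an arbitrary second class. It follows that $\Lambda$
vanishes on the second class too. Hence $\delta=36$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{T:main0}.}\ 
By Proposition \ref{P:count}, $\delta$ divides 54, so $\delta\ne36$. By
Proposition \ref{P:alt}, $\delta=1$. Therefore $\deg(\LL)=54$.
\hfill$\Box$\medskip

\begin{remark}\rm
For a general net of the form (\ref{E:five}), the ten vertices of the five lines
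form a divisor of class $\theta_A+2K$ \cite[Proposition 6.3]{O1}, and $\theta_A$
is called a \emph{pentalateral} theta characteristic. The equality $\delta=1$
thus recovers the fact that a general L\"uroth quartic has only one of them.
Moreover (\ref{E:norm}) becomes a formula for the L\"uroth invariant: up to a
constant factor, for nonsingular $F$,
\[
L(F)^2=\prod_{A}\Lambda(A)^2,
\]
where $A$ runs through representatives of the 36 classes over $F$.
\end{remark}

\end{document}
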